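\documentclass[12pt]{article}
\usepackage{latexsym,amsmath,amssymb}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\def\QQ{{\mathbb Q}}
\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\lL{{\mathcal L}}
\def\sm{\smallsetminus}
\newcommand{\qed}{$\hfill \Box$}

\title{\textbf{Degree congruences and the chromatic symmetric function of a tree}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\begin{abstract}
Stanley asked whether a tree is determined by its chromatic symmetric
function. This is shown to be the case for every tree with exactly one vertex
of even degree and, more generally, for every tree whose degrees are congruent
to 1 modulo some integer $m \ge 2$ with exactly one exception. A similar
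result is obtained for proper trees, with numbers of adjacent leaves in place
of degrees. The proofs use the power sum expansion and a theorem of Gordon and
McMahon on rooted trees. The general question remains open.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Let $G = (V, E)$ be a finite simple graph. Stanley \cite{Sta95} associated to
$G$ the symmetric function
  \begin{equation} \label{eq:def}
    X_G (x) \ = \ \sum_{\kappa} \, \prod_{v \in V} x_{\kappa(v)},
  \end{equation}
where $\kappa: V \to \{1, 2,\dots\}$ runs through the proper colorings of $G$.
We say that $G$ is \emph{determined} by $X_G$ if every graph with the same
chromatic symmetric function is isomorphic to $G$.

\smallskip
Two problems have guided the study of $X_G$. The first is $e$-positivity for
unit interval graphs. The power sum expansion of Athanasiadis \cite{Ath15}
gave evidence for its graded form, conjectured by Shareshian and Wachs
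\cite{SW16}. The ungraded form was proven by Hikita \cite{Hik24} and the graded
one in \cite{OAI26}. The second problem is whether every tree is determined by
its chromatic symmetric function. The answer is affirmative for trees with at
most 29 vertices \cite{HJ19}, for caterpillars \cite{AZ14, LS19} and for trees
with at most two vertices of degree at least three \cite{MMW08, WYZ24}. It is
also affirmative for certain proper trees in which many vertices can be told
apart by their numbers of adjacent leaves \cite{Awa26, Zen26}.

This note does not settle the second problem. It gives a condition on the
degree sequence alone which guarantees that a tree is determined by its
chromatic symmetric function. The simplest instance is the following.

\begin{quote}
\emph{Every tree with exactly one vertex of even degree is determined by its
chromatic symmetric function.}
\end{quote}

\noindent
These are the underlying trees of the rooted trees in which every vertex has
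an even number of children. Their diameter and their number of branch vertices
can be arbitrarily large, and any odd degrees may occur, with any amount of
repetition.

Several rooted variants of $X_G$ are known to distinguish rooted trees
\cite{AMZ21, GM89, LW22}. The difficulty in using them is that $X_G$ provides
no root. The observation made here is that a congruence among the degrees
supplies one. It allows the rooted polynomial of Gordon and McMahon \cite{GM89}
to be read off from the subtree polynomial, which is a function of $X_G$ by a
theorem of Martin, Morin and Wagner \cite{MMW08}. These two known results are
reviewed in Section~\ref{sec:pre}. The main result (Theorem~\ref{thm:main}) is
stated and proven in Section~\ref{sec:main}. Section~\ref{sec:proper} shows
that for proper trees $X_G$ determines a refinement of the subtree polynomial,
and deduces a second criterion (Theorem~\ref{thm:proper}).

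\section{Preliminaries}
\label{sec:pre}

This section sets up notation and recalls, with their short proofs, the two
results on which the rest of the note depends. A \emph{subtree} of a tree $T$
is a nonempty set $S$ of vertices which induces a connected subgraph. We write
$|S|$ for its cardinality and $\partial S$ for the number of edges of $T$ with
exactly one endpoint in $S$. Thus $T \sm S$ has $\partial S$ connected
components. Since $S$ spans $|S| - 1$ edges, we have
  \begin{equation} \label{eq:degsum}
    \sum_{u \in S} \deg(u) \ = \ 2|S| - 2 + \partial S.
  \end{equation}

\subsection{The power sum expansion}
\label{subsec:power}

Let $\Lambda = \QQ[p_1, p_2,\dots]$ be the algebra of symmetric functions,
where $p_k$ is the $k$th power sum. For a tree $T = (V, E)$ with $n$ vertices
we set
  \begin{equation} \label{eq:U}
    U_T \ = \ \sum_{A \subseteq E} \, \prod_B \, p_{|B|},
  \end{equation}
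where $B$ runs through the vertex sets of the components of $(V, A)$. By
\cite[Theorem~2.5]{Sta95}, $X_T$ is the same sum with a sign $(-1)^{|A|}$
inserted. As $(V, A)$ has $n - |A|$ components, the substitution $p_k \mapsto
-p_k$ turns $X_T$ into $(-1)^n U_T$. Hence $X_T$ and $U_T$ determine each
other.

A graph with the same chromatic symmetric function as $T$ has chromatic
polynomial $k(k-1)^{n-1}$. It is therefore connected with $n$ vertices and
$n-1$ edges, so it is a tree. We may thus compare $T$ with trees only.

The \emph{subtree polynomial} of $T$ is taken here in the form
  $$ S_T (a, b) \ = \ \sum_S \, a^{|S|} \, b^{\partial S}, $$
the sum being over all subtrees. The next statement is equivalent to a theorem
of Martin, Morin and Wagner, who record leaves of $S$ instead of boundary
edges.

\begin{lemma} {\rm (\cite{MMW08})} \label{lem:MMW}
The function $X_T$ determines $S_T(a, b)$, and hence the degree sequence of
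$T$.
\end{lemma}

\noindent
\emph{Proof.}
Substitute $p_k \mapsto w + \epsilon y^k$ in (\ref{eq:U}) and take the
coefficient of $\epsilon$. This amounts to choosing one component $S$, of
weight $y^{|S|}$, and an arbitrary set of edges of $T \sm S$, each resulting
component having weight $w$. The forest $T \sm S$ has $\partial S$ components
and $n - |S| - \partial S$ edges. The coefficient is therefore
  $$ \sum_S y^{|S|} \, w^{\partial S} (1+w)^{n - |S| - \partial S} \ = \
     (1+w)^n \, S_T \left( \frac{y}{1+w}, \frac{w}{1+w} \right). $$
The two arguments are algebraically independent, so $S_T$ is determined. The
coefficient of $a b^d$ in $S_T$ is the number of vertices of degree $d$.
\qed

\subsection{Rooted trees}
\label{subsec:rooted}

Let $T$ be a tree with root $v$ and a weight function $\ell: V \to \NN$. We
write $\ell(S) = \sum_{u \in S} \ell(u)$ and
  $$ R_{T, v} (a, b, c) \ = \ \sum_{S \ni v} \, a^{|S|} \, b^{\partial S} \,
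     c^{\ell(S)}, $$
the sum being over the subtrees containing $v$. For $\ell = 0$, the following
statement is a theorem of Gordon and McMahon, up to a change of variables.
Their argument also applies in the presence of weights.

\begin{lemma} {\rm (\cite{GM89})} \label{lem:GM}
The polynomial $R_{T, v}$ determines the weighted rooted tree $(T, v, \ell)$ up
to isomorphism.
\end{lemma}

\noindent
\emph{Proof.}
Let $T_1,\dots,T_k$ be the components of $T \sm \{v\}$, rooted at the neighbors
$v_1,\dots,v_k$ of $v$. A subtree containing $v$ either misses $T_i$, which
accounts for one boundary edge, or meets it in a subtree containing $v_i$.
Hence
  \begin{equation} \label{eq:rec}
    R_{T, v} \ = \ a \, c^{\ell(v)} \, \prod_{i=1}^k \, (b + R_{T_i, v_i}).
  \end{equation}
View $b + R_{T_i, v_i}$ as a polynomial in $a$ over $\QQ[b, c]$. Its leading
coefficient is a power of $c$ and its constant term is $b$. All other
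coefficients are divisible by $b$, since a subtree other than $T_i$ has a
boundary edge in $T_i$. The polynomial is thus primitive and, by Eisenstein's
criterion at the prime $b$, irreducible in $\QQ[a, b, c]$.

Such a polynomial is not a scalar multiple of $a$ or $c$. Two of them which are
scalar multiples of each other are equal, since both have constant term $b$. By
unique factorization, $R_{T, v}$ determines $\ell(v)$ and the multiset of the
polynomials $R_{T_i, v_i}$. The result follows by induction on the number of
vertices.
\qed

\section{Separated vertices}
\label{sec:main}

We call a vertex $v$ of a tree \emph{separated} if
  \begin{equation} \label{eq:sep}
    \deg(v) - 1 \ \ne \ \sum_{u \ne v} \varepsilon_u \, (\deg(u) - 1)
  \end{equation}
for every choice of coefficients $\varepsilon_u \in \{-1, 0, 1\}$. This
property depends only on $\deg(v)$ and on the degree sequence of the tree.

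\begin{theorem} \label{thm:main}
Every tree with a separated vertex is determined by its chromatic symmetric
function.
\end{theorem}

The proof will be deduced from the following statement.

\begin{proposition} \label{prop:mark}
Let $v$ be a separated vertex of a tree $T$ and let $\Sigma$ be the set of all
sums $\sum_{u \in W} (\deg(u) - 1)$, for $W \subseteq V \sm \{v\}$. Then a
subtree $S$ contains $v$ if and only if
  $$ |S| + \partial S - 2 \ \notin \ \Sigma. $$
\end{proposition}

\noindent
\emph{Proof.}
By (\ref{eq:degsum}) we have $|S| + \partial S - 2 = \sum_{u \in S} (\deg(u) -
1)$. If $v \notin S$, this number belongs to $\Sigma$ by definition. Suppose
that $v \in S$ and that the number belongs to $\Sigma$. Then
  $$ \deg(v) - 1 \ = \ \sum_{u \in W} (\deg(u) - 1) \ -
     \sum_{u \in S \sm \{v\}} (\deg(u) - 1) $$
for some $W \subseteq V \sm \{v\}$, contrary to (\ref{eq:sep}).
\qed

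\bigskip
\noindent
\emph{Proof of Theorem~\ref{thm:main}.}
Let $v$ be a separated vertex of $T$ and let $T'$ be a tree with $X_{T'} =
X_T$. By Lemma~\ref{lem:MMW}, the two trees have the same subtree polynomial
and the same degree sequence. Thus $T'$ has a vertex $v'$ with $\deg(v') =
\deg(v)$. This vertex is separated, and it gives rise to the same set $\Sigma$
as $v$.

Give all vertices weight zero. By Proposition~\ref{prop:mark}, $R_{T, v}$ is
obtained from $S_T$ by deleting the terms $a^i b^j$ with $i + j - 2 \in
\Sigma$. The same operation produces $R_{T', v'}$ from $S_{T'}$. Hence $R_{T,
v} = R_{T', v'}$ and, by Lemma~\ref{lem:GM}, the trees are isomorphic.
\qed

\begin{corollary} \label{cor:mod}
Let $m \ge 2$. A tree which has exactly one vertex $v$ with $\deg(v) \not\equiv
1 \pmod m$ is determined by its chromatic symmetric function. In particular,
this holds for every tree with exactly one vertex of even degree.
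\end{corollary}

\noindent
\emph{Proof.}
The right-hand side of (\ref{eq:sep}) is divisible by $m$ and the left-hand
side is not.
\qed

\bigskip
Theorem~\ref{thm:main} also allows several exceptional vertices. For instance,
suppose that all degrees are congruent to 1 modulo $m$, except for those of two
vertices $u$ and $v$. Then $v$ is separated whenever $\deg(v) - 1 \not\equiv
\pm (\deg(u) - 1) \pmod m$.

\section{Proper trees}
\label{sec:proper}

A tree with at least three vertices is \emph{proper} if every vertex which is
not a leaf is adjacent to a leaf. This section shows that for such trees a
third statistic can be added to the subtree polynomial, which makes further
congruences available.

The \emph{core} $T^\circ$ of a proper tree $T$ is the tree induced on the
vertices which are not leaves. For a vertex $u$ of the core, we denote by
$d(u)$ its degree in $T^\circ$ and by $\ell(u) \ge 1$ the number of leaves of
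$T$ adjacent to it. The weighted tree $(T^\circ, \ell)$ determines $T$. We set
  $$ S^\circ_T (a, b, c) \ = \ \sum_S \, a^{|S|} \, b^{\partial S} \,
     c^{\ell(S)}, $$
where $S$ runs through the subtrees of $T^\circ$ and $\partial S$ is computed
in $T^\circ$. The first assertion below is well known (compare \cite{AZ14}).

\begin{proposition} \label{prop:three}
The function $X_T$ determines whether the tree $T$ is proper. If it is, then
$X_T$ determines $S^\circ_T (a, b, c)$.
\end{proposition}

\noindent
\emph{Proof.}
We may assume that $T$ has at least three vertices. Let $L$ be the number of
leaves and $N$ the number of other vertices; both are known by
Lemma~\ref{lem:MMW}. Consider a partition of the vertex set into subtrees with
at least two vertices each. Every block contains a vertex which is not a leaf.
There are exactly $N$ blocks if and only if each block consists of one such
vertex together with at least one leaf. A partition of this kind exists if and
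only if $T$ is proper. Its existence can be read off from (\ref{eq:U}), where
no cancellation occurs.

Assume now that $T$ is proper. Let $\lL: z\Lambda[z] \to \Lambda$ be the
$\Lambda$-linear map with $\lL(z^k) = p_k$. In (\ref{eq:U}), each leaf either
lies in the component of its neighbor or contributes a factor $p_1$. Hence
  \begin{equation} \label{eq:core}
    U_T \ = \ \sum_{A \subseteq E(T^\circ)} \, \prod_B \,
    \lL \left( z^{|B|} (z + p_1)^{\ell(B)} \right),
  \end{equation}
where $B$ runs through the components of the spanning forest of $T^\circ$ with
edge set $A$. Define an algebra homomorphism $\varphi: \Lambda \to \QQ[\zeta,
w, y, \epsilon]$ recursively, by $\varphi(p_1) = \zeta$ and
  $$ \varphi(p_{j+1}) + \zeta \, \varphi(p_j) \ = \ w (1 + \zeta) + \epsilon \,
     y^j (y + \zeta) $$
for $j \ge 1$. The left-hand side equals $\varphi(\lL(z^j (z + p_1)))$. For $i,
k \ge 1$, the polynomial $z^i (z + p_1)^k$ is a $\QQ[p_1]$-linear combination
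of the $z^j (z + p_1)$ with $j \ge 1$. By linearity,
  \begin{equation} \label{eq:phi}
    \varphi \left( \lL (z^i (z + p_1)^k) \right) \ = \ w (1 + \zeta)^k +
    \epsilon \, y^i (y + \zeta)^k.
  \end{equation}
Since $T$ is proper, $\ell(B) \ge 1$ for every $B$, so (\ref{eq:phi}) applies
to every factor in (\ref{eq:core}). As in the proof of Lemma~\ref{lem:MMW}, the
coefficient of $\epsilon$ in $\varphi(U_T)$ equals
  $$ \sum_S y^{|S|} (y + \zeta)^{\ell(S)} (1 + \zeta)^{L - \ell(S)} \,
     w^{\partial S} (1+w)^{N - |S| - \partial S}, $$
which is
  $$ (1 + \zeta)^L (1+w)^N \, S^\circ_T \left( \frac{y}{1+w}, \,
     \frac{w}{1+w}, \, \frac{y + \zeta}{1 + \zeta} \right). $$
The three arguments generate the field $\QQ(w, y, \zeta)$ and hence are
algebraically independent. Thus $S^\circ_T$ is determined.
\qed

\bigskip
To each vertex $u$ of the core we attach the vector $\omega(u) = (1, d(u),
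\ell(u)) \in \ZZ^3$.

\begin{theorem} \label{thm:proper}
Let $T$ be a proper tree. Suppose that its core has a vertex $v$ such that
  $$ \omega(v) \ \ne \ \sum_{u \ne v} \varepsilon_u \, \omega(u) $$
for every choice of $\varepsilon_u \in \{-1, 0, 1\}$, where $u$ runs through
the other vertices of the core. Then $T$ is determined by its chromatic
symmetric function.
\end{theorem}

\noindent
\emph{Proof.}
Let $T'$ be a tree with $X_{T'} = X_T$. By Proposition~\ref{prop:three}, $T'$
is proper and $S^\circ_{T'} = S^\circ_T$. The terms of degree one in $a$ show
that the two cores carry the same multiset of vectors $\omega(u)$. Choose a
vertex $v'$ of the core of $T'$ with $\omega(v') = \omega(v)$. Let $\Sigma$ be
the set of sums of submultisets of the remaining vectors, which is the same for
the two trees.

By (\ref{eq:degsum}), applied in the core, every subtree $S$ of $T^\circ$
satisfies
  $$ \sum_{u \in S} \omega(u) \ = \ (|S|, \, 2|S| - 2 + \partial S, \,
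     \ell(S)). $$
The argument of Proposition~\ref{prop:mark} shows that $v \in S$ if and only if
this vector is not in $\Sigma$. Therefore $R_{T^\circ, v}$ is obtained from
$S^\circ_T$ by deleting the terms $a^i b^j c^k$ with $(i, 2i - 2 + j, k) \in
\Sigma$, and likewise for $T'$ and $v'$. By Lemma~\ref{lem:GM}, the weighted
cores are isomorphic, and hence so are $T$ and $T'$.
\qed

\begin{corollary} \label{cor:proper}
Let $T$ be a proper tree and let $m \ge 2$ and $\alpha, \beta, \gamma$ be
integers. If the congruence
  $$ \alpha + \beta \, d(u) + \gamma \, \ell(u) \ \equiv \ 0 \pmod m $$
fails for exactly one vertex $u$ of the core, then $T$ is determined by its
chromatic symmetric function. In particular, this holds if exactly one vertex
of the core is adjacent to an even number of leaves, or if exactly one is
adjacent to an odd number of leaves.
\end{corollary}

\noindent
\emph{Proof.}
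The homomorphism $\ZZ^3 \to \ZZ/m\ZZ$ with coefficients $\alpha, \beta, \gamma$
vanishes on all vectors $\omega(u)$ but one. Theorem~\ref{thm:proper} applies
to the exceptional vertex.
\qed

\begin{remark} \label{rem:limit}
\rm The exceptional vertex is essential to these arguments. Let $T_k$ be
obtained from a tree $T$ with at least two vertices by attaching $k \ge 1$
leaves to every vertex. By (\ref{eq:core}), $U_{T_k}$ is obtained from $U_T$ by
a substitution which depends only on $k$. A counterexample to Stanley's
question would therefore give one among proper trees with constant $\ell$; see
also \cite{OT26}. Thus the case of Corollary~\ref{cor:proper} with no
exceptional vertex is equivalent to the full question, and it is not resolved
here. On the other hand, attaching any positive number of further leaves to a
single vertex of the core of $T_k$ always gives a tree which is determined by
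its chromatic symmetric function.
\end{remark}

\end{document}
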